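\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{facts}{Facts}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}
\title[Very asymmetric graphs]{On the Erd\H{o}s--R\'enyi asymmetry problem for graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the largest number $A(n)$ of edge changes that can be needed to give a graph on $n$ vertices a non-identity automorphism. Erd\H{o}s and R\'enyi proved in 1963 that $(1-o(1))n/2\le A(n)\le (n-1)/2$.

We show that, for every large $n$, the upper bound is correct up to an additive term $\exp((\log\log\log n)^{1+o(1)})$, which is smaller than every positive power of $\log n$. First, we construct symmetric sign matrices, in a very dense set of orders, whose distinct rows have non-positive inner products. Next, we show that a random switching of such a matrix has no approximate symmetry. We leave open whether the additive term is bounded.
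\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a finite simple graph with at least two vertices. The \textit{degree of asymmetry} $A(\Gamma)$ is the least number of edges that must be added to or deleted from $\Gamma$ to obtain a graph with a non-identity automorphism. We write $A(n)$ for the maximum of $A(\Gamma)$ over the graphs with $n$ vertices.

The problem of determining $A(n)$ goes back to Erd\H{o}s and R\'enyi~\cite{ER}. If exactly $k$ other vertices are adjacent to just one of $v$ and $w$, then $k$ changes make the transposition of $v$ and $w$ an automorphism. Averaging over $v$ and $w$, they obtained
\begin{equation}\label{eq:ER}
A(n)\le \frac{n-1}{2}.
\end{equation}
They also proved that almost all graphs satisfy $A(\Gamma)=(1-o(1))n/2$. The function $A(n)$ was studied further by Spencer~\cite{Spencer}. See~\cite{Jones} for the history, and~\cite{Feige,KSV} for related measures of asymmetry.

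Our aim is to find out how close~\eqref{eq:ER} is to the truth for an arbitrary $n$. Random graphs are of limited use here, because in a random graph some two neighbourhoods differ in only $n/2-\Omega(\sqrt{n\log n})$ vertices. To do much better, the $\pm1$ adjacency matrix must behave like a symmetric Hadamard matrix, and this has to happen for all orders.

Following Seberry~\cite{Seberry} and Craigen~\cite{Craigen}, many authors have constructed Hadamard matrices of order $2^tv$, with $v$ odd and $t=O(\log v)$; see~\cite{DJ,EKLO}. The recent preprint~\cite{Asy}, which we do not use, deals with the Hadamard conjecture in large orders. For symmetric matrices, the bound on $t$ in~\cite[Theorem~1.2]{Sym} is linear in the number of non-zero binary digits of $v$. We are not aware of any lower bound for $A(n)$, valid for all $n$, that is within $n^{o(1)}$ of~\eqref{eq:ER}. Our main result gives a far smaller error.

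\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every sufficiently large $n$,
$$A(n)\ge \frac n2-\exp\big(c\,(\log\log\log n)(\log\log\log\log n)^2\big).$$
\end{theorem}

Combining this with~\eqref{eq:ER}, we obtain the following.

\begin{corollary}\label{cor:main}
For every $\varepsilon>0$ and every $n$ that is sufficiently large in terms of $\varepsilon$, we have
$$\frac n2-(\log n)^{\varepsilon}\le A(n)\le \frac{n-1}{2}.$$
\end{corollary}

The proof exploits the fact that the condition on the rows of the adjacency matrix is one-sided: a large negative inner product does no harm. We split the vertices into small sets and arrange that two rows in the same set have a very negative inner product. This leaves room to superpose weighing matrices of slightly different weights, and the differences between the weights let us adjust the order.

The error term in Theorem~\ref{thm:main} grows very slowly, but it does tend to infinity. Thus we fall short of the following statement, which we believe to be true.

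\begin{conjecture}\label{conj}
The difference $n/2-A(n)$ is bounded.
\end{conjecture}

\subsection{General comments}

\begin{notation}
Logarithms are natural unless a base is shown. We write $I_m$, or just $I$, for an identity matrix. If $U(z)$ is a matrix of real Laurent polynomials, then $U^*(z):=U(z^{-1})\tr$.

A \textit{$(d,L)$-code} is a $d\times d$ matrix $U(z)$ such that every entry has the form $\sum_{t=0}^{L-1}\pm z^t$ and $UU^*=dL\,I_d$. Since $U$ is square, we also have $U^*U=dL\,I_d$.

Given a graph $\Gamma$ and a permutation $\pi$ of its vertices, $m(\Gamma,\pi)$ is the number of unordered pairs $\{v,w\}$ such that exactly one of $\{v,w\}$ and $\{\pi v,\pi w\}$ is an edge.
\end{notation}

\begin{remark}
Several ingredients have a history. A $(d,L)$-code is a binary \textit{complete complementary code}~\cite{SH,TL}, and the first three operations in Lemma~\ref{l:operations} are of a standard kind; see~\cite{HSH,WMGX}. Writing an integer as a short sum of lengths of complementary sequences is the strategy of~\cite{Craigen,DJ}. The greedy expansion in Lemma~\ref{l:start} is that of~\cite{DJM}. The rank one blocks in Section~\ref{s:matrix} come from Kharaghani~\cite{Kh}.

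In Lemma~\ref{l:random} we identify vertices by a small random set, as in Babai~\cite{Babai}. We then count the candidate symmetries and the objects that each of them preserves, as is done for regular representations in~\cite{BG,DFS}.
\end{remark}

The following statements are used without proof, apart from the last one.

\begin{facts}{\rm
\begin{enumerate}
\item\label{f:had} There is a Hadamard matrix $H_d$ of order $d$ whenever $d$ is a power of $2$. There is one of order $q+1$ for every prime $q\equiv3\pmod 4$, by Paley~\cite{Paley}.
\item\label{f:primes} For every sufficiently large $R$, there is a prime $q\equiv 3\pmod 8$ with $R\le q\le 2R$. This follows from the prime number theorem for arithmetic progressions.
\item\label{f:smooth} There are positive integers $s$, $C$ and $N_0$ such that every integer $N\ge N_0$ is a sum of $s$ positive integers having no prime factor greater than $(\log N)^C$. This is contained in the theorem of Drappeau and Shao~\cite{DS} on Waring's problem with friable numbers. We fix $s$, $C$ and $N_0$ throughout.
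\item\label{f:m} We have $A(\Gamma)\ge \frac12\min_{\pi\ne1}m(\Gamma,\pi)$. Indeed, if some changes make $\pi$ an automorphism, then, for every pair counted by $m(\Gamma,\pi)$, either this pair or its image has been changed.
\end{enumerate}}
\end{facts}

\section{First step towards Theorem~\ref{thm:main}: codes of prescribed length}\label{s:codes}

In this section $d\ge2$ is always a power of $2$.

\begin{lemma}\label{l:operations}
Suppose that a $(d,L)$-code and a $(d,L')$-code exist. Then there are codes with each of the parameters
$$(2d,L),\qquad (d,2L),\qquad (d,dLL'),\qquad (2d^2,d(L+L')).$$
\end{lemma}
\begin{proof}
Let $U$ and $U'$ be the given codes. For the first three pairs of parameters, take
\begin{gather*}
U(z)\otimes H_2,\qquad\quad
U(z)\begin{pmatrix}I_{d/2}&I_{d/2}\\ z^LI_{d/2}&-z^LI_{d/2}\end{pmatrix},\\
U(z)\,\mathrm{diag}(1,z^L,\ldots,z^{(d-1)L})\,U'(z^{dL}),
\end{gather*}
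respectively. In each case the identity involving $*$ is immediate. Moreover, when an entry is expanded, each of the required powers of $z$ arises exactly once.

For the last pair, set
$$P:=U(z^d)\otimes I_d,\qquad Q:=z^{dL}\,I_d\otimes U'(z^d),\qquad f:=d(L+L'-1),$$
and
$$G:=\begin{pmatrix}P&Q\\-z^fQ^*&z^fP^*\end{pmatrix}.$$
As $P$ and $Q$ commute, $GG^*=d(L+L')I_{2d^2}$.

Index the rows and columns of each of the four blocks by $\{0,\ldots,d-1\}^2$. The non-zero entries in row $(i,j)$ of $P$ or of $P^*$ lie in the $d$ columns $(k,j)$. Those in row $(i,j)$ of $Q$ or of $Q^*$ lie in the $d$ columns $(i,l)$. Every non-zero entry of a block is a sum of terms $\pm z^{dt}$, with $t$ running through the following range:
$$\begin{array}{llll}
P: & 0\le t<L, & \qquad Q: & L\le t<L+L',\\
-z^fQ^*: & 0\le t<L', & \qquad z^fP^*: & L'\le t<L+L'.
\end{array}$$
In both halves of $G$, multiply column $(k,l)$ by $z^e$, where $e\in\{0,\ldots,d-1\}$ and $e\equiv k+l\pmod d$. This does not change $GG^*$. The $d$ non-zero entries in a row of a block receive each of the factors $1,z,\ldots,z^{d-1}$ once.

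Hence, in every row of the new matrix, each power $z^t$ with $0\le t<d(L+L')$ occurs in exactly one entry, with coefficient $\pm1$, and no other power occurs. Multiplying on the right by $H_{2d^2}$, we obtain a $(2d^2,d(L+L'))$-code.
\end{proof}

We say that a positive integer $x$ is \textit{$d$-good} if there exists a $(d,dx)$-code.

\begin{lemma}\label{l:good}
The following hold.
\begin{enumerate}
\item\label{g:1} The number $1$ is $d$-good. If $x$ is $d$-good, then $2x$ is $d$-good and $x$ is $2d$-good.
\item\label{g:2} If $x_1,\ldots,x_j$ are $d$-good, then so is $d^{2(j-1)}x_1\cdots x_j$.
\item\label{g:3} A sum of two $d$-good numbers is $2d^2$-good. A non-empty sum of at most $R$ numbers that are $d$-good is $(2d)^{2R}$-good.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $H_d$ is a $(d,1)$-code, so~\eqref{g:1} follows from the first two operations in Lemma~\ref{l:operations}.

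Let $x$ and $x'$ be $d$-good. The third operation gives a $(d,d^3xx')$-code, and~\eqref{g:2} follows by induction.

The fourth operation gives a $(2d^2,d^2(x+x'))$-code. Doubling its length, we see that $x+x'$ is $2d^2$-good. Now put $d_0:=d$ and $d_{i+1}:=2d_i^2$, so that $2d_i=(2d)^{2^i}$. By induction, a sum of at most $2^i$ numbers that are $d$-good is $d_i$-good. It remains to choose $i$ with $R\le 2^i<2R$ and to apply~\eqref{g:1}.
\end{proof}

Every positive integer is a sum of ones. Hence, for $y\ge1$, we may define $\gamma(y)$ to be the least positive integer such that all positive integers up to $y$ are $2^{\gamma(y)}$-good.

\begin{lemma}\label{l:start}
We have $\gamma(y)=o(\log y)$ as $y\to\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:good}, the number $3=1+2$ is $8$-good. Hence, by the same lemma, $2^a192^b$ is $8$-good for all integers $a,b\ge0$.

Fix $\varepsilon$ with $0<\varepsilon<1$. Since $\log_2 192$ is irrational, its positive multiples are dense modulo $1$. So there exists $x_0$ such that, for every $x\ge x_0$, the interval $[(1-\varepsilon)x,x]$ contains a number $2^a192^b$.

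Starting from a positive integer $x\le y$, subtract such numbers until the remainder is less than $x_0$, and write the remainder as a sum of ones. This expresses $x$ as a sum of at most $\log y/\log(1/\varepsilon)+x_0+1$ numbers that are $8$-good. By Lemma~\ref{l:good}~\eqref{g:3},
$$\gamma(y)\le 8\left(\frac{\log y}{\log(1/\varepsilon)}+x_0+1\right).$$
As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

Given a large integer $n$, we set
\begin{equation}\label{eq:param}
y:=(\log n)^C,\qquad \delta:=2^{\gamma(y)},\qquad R:=s\lceil\log_2\log_2 n\rceil+1.
\end{equation}

\begin{lemma}\label{l:sums}
Let $n$ be sufficiently large and let $N\le n$ be a positive integer.
\begin{enumerate}
\item\label{s:1} If $N>y$, then there is a sum $x$ of $s$ numbers that are $\delta$-good with $0\le N-x\le\sqrt N$.
\item\label{s:2} The number $N$ is a sum of at most $R$ numbers that are $\delta$-good.
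\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:start}, we may assume that $\delta^{16}\le y$. We may also assume that $y\ge\max\{16,N_0^2\}$.

Suppose that $N>y$, and let $B$ be the largest power of $2$ not exceeding $\sqrt N$. Then $B\ge N^{1/4}$ and $\lfloor N/B\rfloor\ge N_0$. By Fact~\eqref{f:smooth},
$$\lfloor N/B\rfloor=m_1+\cdots+m_s,$$
where no $m_i$ has a prime factor greater than $y$.

Write $m_i$ as a product of $j\ge1$ positive integers not exceeding $y$, with $j$ as small as possible. Each factor is $\delta$-good. The product of any two factors exceeds $y$, and so $y^{\lfloor j/2\rfloor}\le N$. Therefore
$$\delta^{2(j-1)}\le\delta^{4\lfloor j/2\rfloor}\le y^{\lfloor j/2\rfloor/4}\le N^{1/4}\le B.$$
Both $\delta$ and $B$ are powers of $2$, so $Bm_i$ is $\delta$-good by Lemma~\ref{l:good}~\eqref{g:1} and~\eqref{g:2}. Thus $x:=Bm_1+\cdots+Bm_s$ satisfies~\eqref{s:1}.

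For~\eqref{s:2}, apply~\eqref{s:1} to the successive remainders for as long as they exceed $y$. After $k$ steps the remainder is at most $n^{2^{-k}}$, so there are at most $\lceil\log_2\log_2n\rceil$ steps. The last remainder is zero or $\delta$-good.
\end{proof}

\begin{lemma}\label{l:delta}
We have $\log\delta=O\big((\log\log\log n)(\log\log\log\log n)^2\big)$.
\end{lemma}
\begin{proof}
Lemmas~\ref{l:sums}~\eqref{s:2} and~\ref{l:good}~\eqref{g:3} give, for all large $n$,
\begin{equation}\label{eq:rec}
\gamma(n)\le 2R(\gamma(y)+1)=O\big((\log\log n)\,\gamma((\log n)^C)\big).
\end{equation}
Inserting Lemma~\ref{l:start} in the right-hand side, we get $\gamma(n)=O((\log\log n)^2)$. Inserting this new bound in~\eqref{eq:rec}, we get
$$\gamma(n)=O\big((\log\log n)(\log\log\log n)^2\big).$$
Now apply the last estimate with $\lfloor y\rfloor$ in place of $n$.
\end{proof}

\section{Second step towards Theorem~\ref{thm:main}: a symmetric sign matrix}\label{s:matrix}

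From now on $n$ is sufficiently large and $y$, $\delta$, $R$ are as in~\eqref{eq:param}. Using Fact~\eqref{f:primes}, choose a prime $q\equiv3\pmod8$ with $R\le q\le 2R$. Set
$$K:=q+1,\qquad d:=(2\delta)^{2(s+1)},\qquad D:=d^2K.$$
Since $K=O(\log\log n)$, Lemma~\ref{l:delta} yields
\begin{equation}\label{eq:D}
\log D=O\big((\log\log\log n)(\log\log\log\log n)^2\big).
\end{equation}
In particular, $2dK\le D\le\log n$.

\begin{lemma}\label{l:weights}
There exist a positive integer $x$ and $d$-good integers $x_1,\ldots,x_q\ge x$ such that
$$\sum_{a=1}^q(x_a-x)\le x$$
and such that $n':=2dK\big(2d\sum_{a=1}^qx_a+1\big)$ satisfies $n\le n'\le n+4D$.
\end{lemma}
\begin{proof}
Let $X$ be the least integer with $2dK(2dX+1)\ge n$. Then $2dK(2dX+1)\le n+4D$. The number $N:=\lfloor X/q\rfloor$ satisfies $n/(\log n)^3\le N\le n$, and in particular $N>y$. Let $x$ be given by Lemma~\ref{l:sums}~\eqref{s:1}. Then
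$$0\le X-qx\le q(\sqrt N+1)\le x.$$
As $q\ge R$, Lemma~\ref{l:sums}~\eqref{s:2} gives $X-qx=e_1+\cdots+e_q$, where each $e_a$ is zero or $\delta$-good.

Put $x_a:=x+e_a$, so that $\sum_ax_a=X$. Each $x_a$ is a sum of at most $s+1$ numbers that are $\delta$-good, and hence it is $d$-good by Lemma~\ref{l:good}~\eqref{g:3}.
\end{proof}

Fix these numbers and put $T:=2d\sum_ax_a+1$. Divide $\{1,\ldots,(T-1)/2\}$ into consecutive intervals $J_1,\ldots,J_q$ with $|J_a|=dx_a$. The sets $J_a$ and $-J_a$, for $1\le a\le q$, partition the non-zero elements of $\mathbb Z_T$. Let
$$\mathcal I:=\{1,2\}\times\{1,\ldots,d\}\times\mathbb Z_T,$$
and write $t(i)$ for the last coordinate of $i\in\mathcal I$.

\begin{lemma}\label{l:W}
For each $a\in\{1,\ldots,q\}$, there is a symmetric matrix $W_a$, indexed by $\mathcal I$, such that $W_a^2=4d^2x_aI$ and
$$W_a(i,j)=\begin{cases}\pm1&\text{if }t(j)-t(i)\in J_a\cup(-J_a),\\0&\text{otherwise.}\end{cases}$$
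\end{lemma}
\begin{proof}
Let $U$ be a $(d,dx_a)$-code. In $z^{\min J_a}U(z)$, replace $z$ by the permutation matrix $Z$ of the cyclic shift of $\mathbb Z_T$. Since $Z^{-1}=Z\tr$, we obtain a $dT\times dT$ matrix $Y$ with
$$YY\tr=Y\tr Y=d^2x_aI.$$
The entry of $Y$ in position $((k,t),(k',t'))$ is $\pm1$ if $t'-t\in J_a$, and is zero otherwise. Set
$$E:=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad W_a:=E\otimes Y+E\tr\otimes Y\tr.$$
The two summands have disjoint supports, so the entries of $W_a$ are as stated. Finally, $E^2=0$ and $EE\tr+E\tr E=4I_2$, whence $W_a^2=4d^2x_aI$.
\end{proof}

By Fact~\eqref{f:had}, there is a Hadamard matrix of order $K$. After changing the signs of some columns, we may assume that its rows are $h_0,h_1,\ldots,h_q$ with $h_0=(1,\ldots,1)$. We regard each $h_a$ as a function on $\{1,\ldots,K\}$, or as a column vector. The next lemma is the reason for requiring $q\equiv3\pmod 8$.

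\begin{lemma}\label{l:paley}
Let $\tau$ be a permutation of $\{1,\ldots,K\}$ with $h_a\circ\tau=\pm h_a$ for every $a$. Then $\tau=1$.
\end{lemma}
\begin{proof}
Let $c_u:=(h_0(u),\ldots,h_q(u))$ be the $u$th column, and multiply vectors coordinatewise. By hypothesis there is a sign vector $\alpha$ with $c_{\tau u}=\alpha c_u$ for every $u$. Suppose that $\tau\ne1$. As the columns are distinct, $\tau$ is then an involution with no fixed point.

Choose $u$, $v$ and $w$ in three different orbits of $\tau$, and put $\beta:=c_uc_v$ and $\rho:=c_uc_w$. The seven vectors
$$\alpha=c_uc_{\tau u},\quad \beta,\quad\rho,\quad \alpha\beta=c_{\tau u}c_v,\quad\alpha\rho=c_{\tau u}c_w,\quad\beta\rho=c_vc_w,\quad\alpha\beta\rho=c_{\tau v}c_w$$
are products of two distinct columns, so each has coordinate sum zero. Hence the coordinates of $(1+\alpha)(1+\beta)(1+\rho)$ add up to $K$. Each of these coordinates is $0$ or $8$, contradicting $K\equiv4\pmod 8$.
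\end{proof}

We now define
$$S:=\sum_{a=1}^qW_a\otimes h_ah_a\tr.$$
This is a symmetric matrix indexed by $\Omega:=\mathcal I\times\{1,\ldots,K\}$, and $|\Omega|=n'$. We call the sets $\{i\}\times\{1,\ldots,K\}$ the \textit{fibres}. The block of $S$ between the fibres of $i$ and $j$ is zero when $t(i)=t(j)$. Otherwise it is $\pm h_ah_a\tr$ for a unique $a\ge1$.

A \textit{switching} is a function $\sigma:\Omega\to\{\pm1\}$ that is constant on each fibre. We write
$$S_\sigma(v,w):=\sigma(v)\sigma(w)S(v,w).$$
Fix any subset $V$ of $\Omega$ with $|V|=n$. A fibre is \textit{complete} if it is contained in $V$. At most $4D$ fibres are not complete.

\begin{lemma}\label{l:S}
For every switching $\sigma$, including the constant one, the following hold.
\begin{enumerate}
\item\label{p:1} Each row of $S_\sigma$ has at most $D$ zero entries, and its other entries are $\pm1$.
\item\label{p:2} For distinct $v,w\in V$, the product $S_\sigma(v,z)S_\sigma(w,z)$ equals $-1$ for at least $n/2-3D$ elements $z\in V$, and it equals $1$ for at least $n/3$ elements $z\in V$.
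\item\label{p:3} For each fibre $F$ and each $a\in\{1,\ldots,q\}$, there are at least $n/(2K^2)$ complete fibres $F'$ such that the block of $S_\sigma$ on $F\times F'$ is $\pm h_ah_a\tr$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each row has exactly $2dK\le D$ zeros, which gives~\eqref{p:1}.

The vectors $h_a$ are pairwise orthogonal, so Lemma~\ref{l:W} gives
$$S^2=4D\cdot I\otimes\sum_{a=1}^qx_ah_ah_a\tr.$$
Thus rows of $S$ in different fibres are orthogonal. For $u\ne u'$ we have $\sum_{a=1}^qh_a(u)h_a(u')=-1$, because the row $h_0$ is omitted. By Lemma~\ref{l:weights},
$$\sum_{a=1}^qx_ah_a(u)h_a(u')=-x+\sum_{a=1}^q(x_a-x)h_a(u)h_a(u')\in[-2x,0].$$
Moreover, $4Dqx\le n'$. Hence the inner product of two distinct rows of $S$ lies in $[-2n'/q,0]$. The same is true for $S_\sigma$, since switching does not change the inner products inside a fibre, and all the others are zero.

Let $v\ne w$. By~\eqref{p:1}, the product $S_\sigma(v,z)S_\sigma(w,z)$ is non-zero for at least $n'-2D$ elements $z\in\Omega$. So it equals $-1$ at least $n'/2-D$ times, and it equals $1$ at least $n'/2-D-n'/q$ times. Passing from $\Omega$ to $V$ removes $n'-n\le4D$ elements. The first count remains at least
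$$\frac{n'}2-D-(n'-n)\ge \frac n2-3D,$$
and the second remains at least $n/3$, because $q$ is large. This proves~\eqref{p:2}.

Finally, $\sum_ax_a\le Kx$, and so $n\le n'\le 4DKx+D$. Each row of $W_a$ therefore has
$$4d^2x_a\ge 4d^2x\ge (n-D)/K^2$$
non-zero entries. Discarding the incomplete fibres, we obtain~\eqref{p:3}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{s:proof}

For a switching $\sigma$, let $\Gamma_\sigma$ be the graph with vertex set $V$ in which $v$ and $w$ are adjacent if and only if $S_\sigma(v,w)=1$. There are no loops, because the diagonal of $S$ is zero. We treat the permutations of small support first.

\begin{lemma}\label{l:small}
Let $\pi$ be a non-identity permutation of $V$ that moves at most $n/4$ vertices. Then $m(\Gamma_\sigma,\pi)\ge n-6D-4$ for every switching $\sigma$.
\end{lemma}
\begin{proof}
Let $f$ be the number of vertices moved by $\pi$, and let $v$ be one of them. By Lemma~\ref{l:S}~\eqref{p:2}, there are at least $n/2-3D-f$ fixed vertices $z$ with $S_\sigma(v,z)S_\sigma(\pi v,z)=-1$. Each such pair $\{v,z\}$ is counted by $m(\Gamma_\sigma,\pi)$. Hence
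$$m(\Gamma_\sigma,\pi)\ge f\left(\frac n2-3D-f\right).$$
The right-hand side is concave in $f$. It equals $n-6D-4$ at $f=2$, and it exceeds $n$ at $f=n/4$.
\end{proof}

Randomness is needed only in the next lemma.

\begin{lemma}\label{l:random}
There is a switching $\sigma$ with the following property: every permutation $\pi$ of $V$ with $m(\Gamma_\sigma,\pi)<n$ sends at most $\sqrt n$ vertices to a different fibre.
\end{lemma}
\begin{proof}
We first show that such a permutation is almost determined by a small amount of data, and then we choose $\sigma$ at random. Put $b:=\lceil10\log n\rceil$.

Let $\sigma$ be a switching and let $\pi$ satisfy $m(\Gamma_\sigma,\pi)<n$. Define $\eta(v):=\sigma(v)\sigma(\pi v)$. Call $(v,w)\in V\times V$ \textit{exceptional} if
$$S(\pi v,\pi w)\ne\eta(v)\eta(w)S(v,w).$$
If $(v,w)$ is exceptional, then $S(v,w)=0$, or $S(\pi v,\pi w)=0$, or $\{v,w\}$ is counted by $m(\Gamma_\sigma,\pi)$. By Lemma~\ref{l:S}~\eqref{p:1}, there are at most $2Dn+2n\le3Dn$ exceptional pairs.

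\smallskip
\noindent\textsc{Claim: }There exist $z_1,\ldots,z_b\in V$ such that
\begin{itemize}
\item[(i)] the vectors $(S(w,\pi z_l))_{l=1}^b$, for $w\in V$, are non-zero, and no two of them are equal up to sign;
\item[(ii)] the set $\mathcal E:=\{v\in V\mid (v,z_l)\text{ is exceptional for some }l\}$ has at most $6Db$ elements.
\end{itemize}

\smallskip
\noindent Choose $z_1,\ldots,z_b$ uniformly and independently. Fix distinct $w,w'\in V$ and a sign $\theta$. By Lemma~\ref{l:S}~\eqref{p:2}, the probability that no $l$ satisfies $S(w,\pi z_l)S(w',\pi z_l)=\theta$ is at most $(2/3)^b$. So (i) fails with probability at most $n^2(2/3)^b<1/2$. The expected size of $\mathcal E$ is at most $3Db$, so (ii) fails with probability at most $1/2$. This proves the claim.

\smallskip
We call the data consisting of the triples $(z_l,\pi z_l,\eta(z_l))$, for $1\le l\le b$, together with the set $\mathcal E$, a \textit{certificate} for $(\sigma,\pi)$. For $v\in V\setminus\mathcal E$, we have
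$$S(\pi v,\pi z_l)=\eta(v)\,\eta(z_l)S(v,z_l)\qquad\text{for every }l.$$
By (i), these equations determine $\pi v$ and $\eta(v)$ from the certificate and from $S$, with no further reference to $\sigma$. Since $D\le\log n$, the total number of certificates, over all $\sigma$ and $\pi$, is at most
$$(2n^2)^b(n+1)^{6Db}\le\exp\big((\log n)^4\big).$$

Now choose the values of $\sigma$ on the fibres uniformly and independently. If the conclusion of the lemma fails for $\sigma$, then some $(\sigma,\pi)$ has a certificate for which at least $\sqrt n-6Db\ge\sqrt n/2$ vertices $v\in V\setminus\mathcal E$ are sent to a different fibre.

Fix a certificate of this kind. For each of these vertices $v$, join the fibre of $v$ to the fibre of $\pi v$. The resulting graph on the fibres depends only on the certificate. It has at least $\sqrt n/(2K)$ non-isolated vertices, and hence it contains a forest with at least $\sqrt n/(4K)$ edges.

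On each edge, the certificate prescribes the product $\sigma(v)\sigma(\pi v)=\eta(v)$. The conditions coming from a forest are independent, and each holds with probability $1/2$. Therefore the conclusion fails with probability at most
$$\exp\big((\log n)^4\big)\cdot 2^{-\sqrt n/(4K)}<1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Let $\sigma$ be as in Lemma~\ref{l:random}, and put $\Gamma:=\Gamma_\sigma$. We show that
\begin{equation}\label{eq:goal}
m(\Gamma,\pi)\ge n-6D-4
\end{equation}
for every non-identity permutation $\pi$ of $V$. We may assume that $m(\Gamma,\pi)<n$.

Call a fibre \textit{stable} if it is complete and $\pi$ maps it onto itself. By the choice of $\sigma$, at most $\sqrt n$ complete fibres are not stable.

Let $F$ be a stable fibre on which $\pi$ induces a permutation $\tau\ne1$. By Lemma~\ref{l:paley}, there is an index $a$ with $h_a\circ\tau\ne\pm h_a$, and necessarily $a\ge1$. By Lemma~\ref{l:S}~\eqref{p:3}, there are at least
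$$\frac{n}{2K^2}-\sqrt n\ge\frac n{3K^2}$$
stable fibres $F'$ such that the block of $S_\sigma$ on $F\times F'$ is $\pm h_ah_a\tr$. Let $\tau'$ be the permutation induced by $\pi$ on one of them. If $\pi$ preserved adjacency between $F$ and $F'$, then we would have
$$h_a(\tau u)h_a(\tau'u')=h_a(u)h_a(u')\qquad\text{for all }u,u'.$$
Fixing $u'$, we would get $h_a\circ\tau=\pm h_a$, a contradiction. So some pair with one end in $F$ and the other in $F'$ is counted by $m(\Gamma,\pi)$.

Suppose that $\pi$ acts non-trivially on exactly $g$ stable fibres. The previous paragraph counts each unordered pair at most twice, and so
$$g\cdot\frac n{3K^2}\le 2m(\Gamma,\pi)<2n.$$
Thus $g<6K^2$. Allowing for the fibres that are incomplete or not stable, we see that $\pi$ moves at most
$$K(6K^2+\sqrt n+4D)\le n/4$$
vertices. Now Lemma~\ref{l:small} gives~\eqref{eq:goal}.

By Fact~\eqref{f:m}, we conclude that
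$$A(n)\ge A(\Gamma)\ge\frac n2-3D-2,$$
and the theorem follows from~\eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:main}$]
The upper bound is~\eqref{eq:ER}. The lower bound follows from Theorem~\ref{thm:main}, because $(\log\log\log n)(\log\log\log\log n)^2=o(\log\log n)$.
\end{proof}

The term $3D$ in the last estimate has two sources: the zero blocks of $S$, and the vertices discarded in passing from $\Omega$ to $V$. Both are controlled by the size $d$ of the codes and the size $K$ of the fibres. Our construction needs $d$ and $K$ to grow with $n$, and this is why it does not reach Conjecture~\ref{conj}.

\end{document}
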